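# Period and index at the residue characteristic, by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a curve over a complete discretely valued field of characteristic $0$, whose residue field has characteristic $p$ and $p$-rank $n$. Parimala and Suresh proved that the Brauer $p$-dimension of $F$ is at most $2n+2$. We give a short proof that replaces all of their local analysis by two dimension counts and a limit. It treats all primes alike and gives the better bound $n+2$.

## 1. Introduction

Throughout, $K$ is a complete discretely valued field of characteristic $0$. Its residue field $\kappa$ has characteristic $p>0$, and $[\kappa:\kappa^p]=p^n<\infty$. The field $F$ is a finitely generated extension of $K$ of transcendence degree $1$.

The *Brauer $p$-dimension* $\mathrm{Br}_p\dim$ of a field is the least $d$ such that $\operatorname{ind}\alpha$ divides $(\operatorname{per}\alpha)^d$ for every Brauer class $\alpha$ of $p$-power period over every finite extension.

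### Known results

Parimala and Suresh [PS1, Theorem 3] proved that $\mathrm{Br}_p\dim F\le 2n+2$. Their proof has four stages:

1. Treat complete discretely valued fields, using Kato's description of the Brauer group by Milnor $K$-theory and differential forms.
2. Resolve the ramification divisor on a regular model of $F$.
3. Treat the closed points of the model, using purity for the Brauer group.
4. Apply the patching theorem of Harbater, Hartmann and Krashen [HHK1].

The best bound I know of is due to Srimathy [Sr]. It is $n+2$, provided that $p$ is odd or $\mathrm{Br}(\kappa)[2]=0$. That proof follows the same plan with a sharper first stage. Using the norm residue isomorphism and symbol calculations, it shows that all classes of period $p$ are split by adjoining $p$-th roots of a uniformizer and of a lifted $p$-basis. An example in [Sr] shows that this splitting can fail for $p=2$.

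### What is new

**Theorem 1.** *For every prime $p$, we have $\mathrm{Br}_p\dim F\le n+2$. In particular, $\mathrm{Br}_p\dim F\le 2n+2$.*

The main contribution is the proof, which keeps the patching theorem and dispenses with stages 1–3. It uses no symbols, differential forms, Kato filtration, Merkurjev–Suslin theorem, ramification divisor or purity.

Instead we bound the degree of a division algebra $D$ directly, by comparing two eigenspaces of the cyclic shift in $D^{\otimes p}$ (§3). This works over spherically complete fields. A count of linear equations and a limit reduce us to that case (§4).

The method has two by-products.

**Theorem 2.**

(a) *For every $p$, we have $\mathrm{Br}_p\dim K\le n+1$.*

(b) *If $p=2$, every quadratic form over $F$ in more than $8[\kappa:\kappa^2]$ variables is isotropic.*

Part (a) is the upper bound conjectured by Bhaskhar and Haase [BH]. They proved it for $n\le3$, and [Sr] proves it under the proviso above. Part (b) was conjectured in [PS1] and proved there for perfect $\kappa$. The existence of some finite bound was proved in [PS2]. To my knowledge, the bounds in Theorems 1 and 2 are new for $p=2$ and general $\kappa$.

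### The patching theorem

Apart from textbook facts, the only input is the following local–global principle. Let $\Omega$ be the set of non-trivial ultrametric absolute values $F\to\mathbb R_{\ge0}$ that either extend the absolute value of $K$ or are trivial on $K$. Write $F_v$ for the completion at $v\in\Omega$.

**Theorem P** (Mehmeti [M, first theorem of the Introduction]). *Let $G$ be a connected rational linear algebraic group over $F$ acting on a smooth $F$-variety $X$. Suppose that $G(L)$ is transitive on $X(L)$ for every field $L\supset F$ with $X(L)\ne\emptyset$. If $X(F_v)\ne\emptyset$ for all $v\in\Omega$, then $X(F)\neq\emptyset$.*

This is the valuation-theoretic form of the patching theorem used in both earlier proofs. Its equivalence with the form on models [HHK2, Theorem 9.1] is shown in [HHKP, §3.1]. It is independent of the residue characteristic and gives no bound on any local index.

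## 2. Norms and gradings

A *valued field* is a field with a non-trivial, real-valued, ultrametric absolute value. It is *spherically complete* if every decreasing sequence of closed balls has non-empty intersection. Such a field is complete, and $K$ is an example.

Norms on vector spaces are ultrametric and satisfy $\|av\|=|a|\,\|v\|$. Non-zero vectors $v_i$ are *orthogonal* if $\|\sum a_iv_i\|=\max\|a_iv_i\|$ for all scalars $a_i$. We use three standard facts.

- **(F1)** Over a complete field, all norms on a finite-dimensional space are equivalent [BGR, §2.3.3].
- **(F2)** Over a spherically complete field, every finite-dimensional normed space has an orthogonal basis [BGR, §2.4.4].
- **(F3)** If $D$ is a central division algebra of degree $N$ over a complete field, then $|x|=|\mathrm{Nrd}\,x|^{1/N}$ is a multiplicative norm on $D$ [TW, §1.2].

For a normed space $V$ over a valued field $E$, put
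$$\operatorname{gr}V=\bigoplus_{r>0}\ \{v:\|v\|\le r\}\big/\{v:\|v\|<r\}.$$
For $v\neq0$, let $\tilde v$ be its class in degree $\|v\|$.

The ring $\operatorname{gr}E$ is a graded division ring: its non-zero homogeneous elements are invertible. The same holds for $\operatorname{gr}D$ in (F3). Graded modules over such rings have homogeneous bases, and dimension obeys the usual rules for quotients and towers [TW, §2.1].

Vectors $v_i$ are orthogonal exactly when the $\tilde v_i$ are linearly independent over $\operatorname{gr}E$. An orthogonal basis of $V$ gives a basis of $\operatorname{gr}V$. So if $E$ is spherically complete and $V$ is finite-dimensional, (F2) gives
$$\dim_{\operatorname{gr}E}\operatorname{gr}V=\dim_EV.\tag{1}$$

If $E$ has residue characteristic $p$, then $\operatorname{gr}E$ has characteristic $p$. Define
$$m(E)=[\operatorname{gr}E:(\operatorname{gr}E)^p].$$
Equivalently, $m(E)$ is the supremum of the integers $s$ for which there exist $a_1,\dots,a_s\in E^\times$ with
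$$\Big|\sum a_ix_i^p\Big|=\max|a_ix_i^p|\quad\text{for all }x_1,\dots,x_s\in E.\tag{2}$$
For example, $\operatorname{gr}K=\kappa[\tilde\pi^{\pm1}]$ for a uniformizer $\pi$, so $m(K)=p^{n+1}$.

## 3. The first count: two eigenspaces

**Proposition 3.** *Let $E$ be a spherically complete field of characteristic $0$ and residue characteristic $p$. Suppose that $E$ contains a primitive $p$-th root of unity $\zeta$ and that $m(E)<\infty$. If $D$ is a central division $E$-algebra and $D^{\otimes p}$ is split, then $\deg D$ divides $m(E)$.*

*Proof.* Let $N=\deg D$, and write $D^{\otimes p}=\operatorname{End}_E(W)$.

**Step 1: the shift.** Over an algebraic closure $\bar E$, identify $D\otimes\bar E$ with $\operatorname{End}(V)$, where $V=\bar E^N$. Then $W\otimes\bar E\cong V^{\otimes p}$. Let $\tau$ be the cyclic shift of the factors of $V^{\otimes p}$. It is a permutation matrix that commutes with $g^{\otimes p}$ for all $g\in GL(V)$.

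By Skolem–Noether, the Galois action on $D\otimes\bar E$ differs from the entrywise action by inner automorphisms. Hence $\tau$ is Galois invariant, that is, $\tau\in D^{\otimes p}$. We have $\tau^p=1$, and conjugation by $\tau$ permutes the factors of $D^{\otimes p}$ cyclically.

For $i=0,1$, put $W_i=\ker(\tau-\zeta^i)\subset W$. On the standard basis of $V^{\otimes p}$, the shift has $N$ fixed vectors, and all its other orbits have length $p$. Each orbit of length $p$ contributes one dimension to each eigenspace. Therefore
$$\dim W_0-\dim W_1=N.\tag{3}$$

**Step 2: a norm on $W$.** Choose a norm $\|\cdot\|_0$ on $W$ for which $\tau$ is an isometry, for example the maximum of the translates of any norm under the powers of $\tau$. Put
$$\|w\|=\sup_{x_1,\dots,x_p\in D^\times}\frac{\|(x_1\otimes\cdots\otimes x_p)w\|_0}{|x_1|\cdots|x_p|}.$$
Expanding the $x_j$ in a basis of $D$ and using (F1) shows that the supremum is finite. It defines a norm, and by (F3)
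$$\|\tau w\|=\|w\|,\qquad \|(x_1\otimes\cdots\otimes x_p)w\|=|x_1|\cdots|x_p|\,\|w\|.$$
So $\tau$ acts on $\operatorname{gr}W$. For homogeneous $\xi_1,\dots,\xi_p\in\operatorname{gr}D$, we also get an operator $\xi_1\otimes\cdots\otimes\xi_p$ on $\operatorname{gr}W$. It is additive in each $\xi_j$ of a fixed degree.

**Step 3: two quotients.** Let $T=1+\tau+\dots+\tau^{p-1}$, acting on $\operatorname{gr}W$, and let $I$ be its image.

Since the residue characteristic is $p$, we have $\tilde\zeta=1$. Thus $\tau$ acts trivially on both submodules $\operatorname{gr}W_i\subset\operatorname{gr}W$. Moreover, the operator $\sum_{j=0}^{p-1}\zeta^{-ij}\tau^j$ maps $W$ into $W_i$, does not increase norms, and induces $T$ on $\operatorname{gr}W$. Hence $I\subset\operatorname{gr}W_i$ for both $i$.

Put $M_i=(\operatorname{gr}W_i)/I$. By (1) and (3),
$$\dim_{\operatorname{gr}E}M_0-\dim_{\operatorname{gr}E}M_1=N.\tag{4}$$

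**Step 4: each $M_i$ is a $\operatorname{gr}D$-module.** For $x\in D$, the operator $x^{\otimes p}$ commutes with $\tau$. So for homogeneous $\xi\in\operatorname{gr}D$, the operator $\xi^{\otimes p}$ preserves $\operatorname{gr}W_i$ and $I$, and acts on $M_i$. This action is multiplicative in $\xi$.

It is also additive. Let $\xi,\eta$ have the same degree. Since $p$ is prime, the mixed terms in the expansion of $(\xi+\eta)^{\otimes p}$ fall into orbits of length $p$ under cyclic permutation. The sum over the orbit of a term $z$ sends $w\in\operatorname{gr}W_i$ to
$$\sum_{j=0}^{p-1}\tau^jz\tau^{-j}w=T(zw)\in I.$$
Hence $(\xi+\eta)^{\otimes p}=\xi^{\otimes p}+\eta^{\otimes p}$ on $M_i$.

The rule $\xi*w=\xi^{\otimes p}w$ therefore extends additively to a $\operatorname{gr}D$-module structure on $M_i$. It is a graded module once we relabel degree $r$ as degree $r^{1/p}$.

**Step 5: the count.** By (1), $[\operatorname{gr}D:\operatorname{gr}E]=N^2$. So the dimension of $M_i$ over $\operatorname{gr}E$, *for the action $*$*, is a multiple of $N^2$. But $a*w=a^pw$ for $a\in\operatorname{gr}E$, so this dimension equals
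$$\dim_{(\operatorname{gr}E)^p}M_i=m(E)\dim_{\operatorname{gr}E}M_i.$$
Subtracting and using (4), we find that $N^2$ divides $m(E)N$. ∎

The descent in Step 1 is the classical construction behind the Goldman element [KMRT, §§3.A, 10.A]. The additivity of $x\mapsto x^{\otimes p}$ modulo orbit sums is the familiar principle behind Steenrod powers and the Tate diagonal [NS, §III.1].

## 4. The second count: reduction to spherically complete fields

The next lemma is an approximate version of the counting argument of Tsen and Lang [L]. It matters that $\varepsilon$ does not depend on the $a_i$.

**Lemma 4.** *There is a constant $\varepsilon<1$, depending only on $K$, with the following property. Let $L$ be a valued extension of $K$ of transcendence degree at most $d$. If $s>p^{n+1+d}$ and $a_1,\dots,a_s\in L^\times$, then there are $x_1,\dots,x_s\in L$, not all zero, with*
$$\Big|\sum a_ix_i^p\Big|\le\varepsilon\max|a_ix_i^p|.$$

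*Proof.* As in [PS1] and [Sr], let $K'$ be obtained from $K$ by adjoining $p$-th roots of a uniformizer and of lifts of a $p$-basis of $\kappa$. Then $[K':K]\le p^{n+1}$, and the residue field of $K'$ contains $\kappa^{1/p}$. Let $\varepsilon$ be the absolute value of a uniformizer of $K'$.

Every non-zero element of $K$ is a unit times a power of the uniformizer. So for each $c\in K$ there is $c'\in K'$ with
$$|c-c'^{\,p}|\le\varepsilon|c|.\tag{5}$$
Also $|p|\le\varepsilon$, so in every valued extension of $K$ we have
$$\Big|\Big(\sum y_j\Big)^p-\sum y_j^p\Big|\le\varepsilon\max|y_j|^p.\tag{6}$$

Let $U_r\subset L$ be the $K$-span of the monomials of degree at most $r$ in $a_1,\dots,a_s$. For large $r$, the Hilbert function $\dim U_r$ is a polynomial in $r$ of degree at most $d$. Thus $\dim U_{pr+1}/\dim U_r$ tends to a limit at most $p^d$, and we can fix $r$ with
$$s\dim U_r>p^{n+1}\dim U_{pr+1}.$$

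By (F2), choose orthogonal $K$-bases $(e_j)$ of $U_r$ and $(f_k)$ of $U_{pr+1}$. Write $a_ie_j^p=\sum_kc_{ijk}f_k$, and choose $c'_{ijk}$ as in (5). Consider the equations
$$\sum_{i,j}c'_{ijk}\,x_{ij}=0\quad\text{for all }k,\tag{7}$$
with unknowns $x_{ij}\in K$. They amount to at most $p^{n+1}\dim U_{pr+1}$ linear equations over $K$ in $s\dim U_r$ unknowns. So they have a non-zero solution.

Put $x_i=\sum_jx_{ij}e_j$ and $\mu=\max|a_ix_i^p|>0$. Orthogonality of the two bases gives
$$|c_{ijk}x_{ij}^pf_k|\le|a_ie_j^px_{ij}^p|\le\mu.$$
By (6), $\sum a_ix_i^p$ differs by at most $\varepsilon\mu$ in absolute value from
$$\sum_{i,j}a_ie_j^px_{ij}^p=\sum_k\Big(\sum_{i,j}c_{ijk}x_{ij}^p\Big)f_k.$$
By (5) and (6), the $k$-th inner sum differs by at most $\varepsilon\mu/|f_k|$ from $(\sum_{i,j}c'_{ijk}x_{ij})^p$, which is $0$ by (7). Hence $|\sum a_ix_i^p|\le\varepsilon\mu$. ∎

**Lemma 5.** *Let $L$ be as in Lemma 4, with completion $\hat L$. There is a valued extension $E$ of $\hat L$ with the following properties.*

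(a) *$E$ is spherically complete.*

(b) *$m(E)\le p^{n+1+d}$.*

(c) *If $f$ is a homogeneous polynomial of degree $N$ over $\hat L$ and $|f|^{1/N}$ is a norm, then $f$ has no non-trivial zero over $E$.*

*Proof.* We take the metric ultrapower of $\hat L$. The construction and property (a) are standard (cf. [D]).

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a bounded sequence $x=(x_k)$ in $\hat L$, put $|x|=\lim_\omega|x_k|$. Let $E$ be the ring of bounded sequences modulo those with $|x|=0$. A non-zero element has a representative bounded away from $0$, so $E$ is a valued field. It contains $\hat L$ as the constant sequences.

(a) It suffices to treat closed balls $B_1\supset B_2\supset\cdots$ with radii $r_1>r_2>\cdots$. Pick $y_j\in B_{j+1}$, so that $|y_{j+1}-y_j|<r_j$. Choose representatives $(y_{j,k})_k$ inductively with $|y_{j+1,k}-y_{j,k}|\le r_j$ for *all* $k$. This is possible because the inequality holds on a set in $\omega$, and the other terms may be changed freely. Then $|y_{k,k}-y_{j,k}|\le r_j$ for $k\ge j$. So the diagonal sequence $(y_{k,k})$ is bounded and defines a point of every $B_j$.

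(b) Let $s>p^{n+1+d}$ and $a_1,\dots,a_s\in E^\times$. By density, we may represent each $a_i$ by a sequence $(a_{i,k})_k$ in $L^\times$. Apply Lemma 4 for each $k$, and scale the solution so that $\max_i|x_{i,k}|=1$. The resulting elements $x_i\in E$ satisfy $\max|x_i|=1$ and
$$\Big|\sum a_ix_i^p\Big|\le\varepsilon\max|a_ix_i^p|.$$
So (2) fails for $a_1,\dots,a_s$.

(c) By (F1), there is $c>0$ with $|f(x)|\ge c\max|x_i|^N$ for all vectors $x$ over $\hat L$. Taking limits along $\omega$ gives the same inequality over $E$. ∎

**Corollary 6.** *Let $L$ be a valued extension of $K$ of transcendence degree at most $d$. Every class of period $p$ in $\mathrm{Br}(\hat L)$ has index dividing $p^{n+1+d}$.*

*Proof.* The index is a power of $p$, so it is unchanged by extensions of degree prime to $p$. As $\hat L(\zeta)$ is the completion of $L(\zeta)$, we may assume that $\zeta\in L$.

Let $D$ be the division algebra in the class, and take $E$ from Lemma 5. By (F3) and Lemma 5(c), the reduced norm of $D$ has no non-trivial zero over $E$. So $D\otimes E$ is a division algebra. Proposition 3 now gives $\deg D\le m(E)\le p^{n+1+d}$. ∎

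## 5. Proof of Theorem 1

First let $\alpha\in\mathrm{Br}(F)$ have period $p$, and put $r=p^{n+2}$. We claim that the index of $\alpha$ over $F_v$ divides $r$ for every $v\in\Omega$.

If $v$ extends the absolute value of $K$, this is Corollary 6 with $d=1$.

If $v$ is trivial on $K$, then $F_v\cong K_1((z))$ with $K_1/K$ finite. Since $K_1$ has characteristic $0$, Witt's theorem [Se, Ch. XII, §3] gives
$$\mathrm{Br}(F_v)=\mathrm{Br}(K_1)\oplus H^1(K_1,\mathbb Q/\mathbb Z),$$
where a character $\chi$ corresponds to the cyclic algebra $(\chi,z)$. So $\alpha_{F_v}=\beta+(\chi,z)$ with $p\beta=0$ and $p\chi=0$. The index of $\beta$ divides $p^{n+1}$ by Corollary 6 with $d=0$, and the index of $(\chi,z)$ divides $p$. This proves the claim.

We globalize as in [HHK1]. Represent $\alpha$ by a central simple algebra $A$ of degree greater than $r$. Let $X$ be the variety of right ideals of $A$ of dimension $r\deg A$. It is smooth, and $X(L)\ne\emptyset$ exactly when $\operatorname{ind}A_L$ divides $r$ [KMRT, Proposition 1.17].

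The group $GL_1(A)$ is open in an affine space, so it is connected and rational. The group $A_L^\times$ is transitive on $X(L)$, because right ideals of equal dimension are isomorphic as modules, as are their complements. Theorem P gives $X(F)\ne\emptyset$. Thus $\operatorname{ind}\alpha$ divides $p^{n+2}$.

The same conclusion holds over every finite extension of $F$, since such a field satisfies the same hypotheses as $F$.

Finally, let $\alpha$ have period $p^e$ over one of these fields, with $e\geq1$. Then $p^{e-1}\alpha$ is split by an extension of degree dividing $p^{n+2}$. Over that extension, $\alpha$ has period dividing $p^{e-1}$. By induction on $e$, the index of $\alpha$ divides $p^{e(n+2)}$. ∎

The same induction, applied to Corollary 6 with $d=0$, proves Theorem 2(a).

## 6. Supplement: proof of Theorem 2(b)

This section is not needed for Theorem 1. Let $p=2$, and write $u(\cdot)$ for the supremum of the dimensions of anisotropic quadratic forms over a field. For $L$ as in Lemma 4, we show that
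$$u(\hat L)\le2^{n+2+d}.\tag{8}$$
The argument is a graded version of the classical bound $u(k)\le2[k:k^2]$ in characteristic $2$ (see [MMW]).

Let $q$ be an anisotropic form over a complete valued field, and put $b(v,w)=q(v+w)-q(v)-q(w)$. For linearly independent $v,w$, the quadratic polynomial $q(tv+w)$ is irreducible, so its roots have equal absolute value. This gives
$$|b(v,w)|^2\le|q(v)q(w)|,$$
and the inequality is clear for dependent $v,w$. Hence $\|v\|=|q(v)|^{1/2}$ is a norm, and $|b(v,w)|\le\|v\|\,\|w\|$.

By Lemma 5(c), an anisotropic form $q$ over $\hat L$ therefore stays anisotropic over $E$. Let $V$ be its underlying space over $E$, with the norm just described. Then $b$ induces a graded bilinear form $\tilde b$ on $\operatorname{gr}V$.

Choose a maximal family $v_1,\dots,v_s$ such that the $\tilde v_i$ are linearly independent and $\tilde b(\tilde v_i,\tilde v_j)=0$ for $i\ne j$. By (1), the common kernel of the $s$ linear forms $\tilde b(\tilde v_i,\cdot)$ is a graded submodule of dimension at least $\dim V-s$. By maximality, it lies in the span of the $\tilde v_i$. So $\dim V\le2s$.

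The $v_i$ are orthogonal for the norm. Thus, for $x_i\in E$ not all zero,
$$\Big|q\Big(\sum x_iv_i\Big)\Big|=\max|q(v_i)x_i^2|.$$
The cross terms $x_ix_j\,b(v_i,v_j)$ have absolute value strictly less than this maximum. So the elements $a_i=q(v_i)$ satisfy (2), and $s\le m(E)\le2^{n+1+d}$. This proves (8).

If $v\in\Omega$ extends the absolute value of $K$, then (8) gives $u(F_v)\le2^{n+3}$. Otherwise $F_v\cong K_1((z))$, and Springer's theorem [Lam, Ch. VI, §1] together with (8) gives $u(F_v)=2u(K_1)\le2^{n+3}$.

By the case of Theorem P for quadrics [M, second theorem of the Introduction], a form of dimension at least $3$ that is isotropic over every $F_v$ is isotropic over $F$. Hence $u(F)\le2^{n+3}=8[\kappa:\kappa^2]$. ∎
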